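\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{The longest crash in a \\complex adaptive system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine how long an endogenous crash can last in a crowded
grand-canonical minority game with memory $m\geq2$ and time horizon $T$. For
any fixed confidence level, and any number $s\geq2$ of strategies per agent,
the longest unbroken crash that can develop from zero scores lasts
$T/2^{m+1}+O(1)$ timesteps, although the scores stay bounded as $T$ grows. More
general large changes lie beneath an explicit duration--depth envelope, which
is attained in full at high confidence levels. In one solvable family of states
we also obtain the exact distribution of crash durations.
\end{abstract}

\noindent{PACS: 87.23.Ge, 02.50.Le, 89.65.Gh}

\newpage

A population of competing agents can produce a crash with no help from outside.
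Such events have been viewed both as the tail of its ordinary
fluctuations~\cite{bak} and as a class of their own~\cite{johansen}. Either
view leaves open how far they can go. The number of agents limits the size of a
single step, but it puts no evident limit on the number of successive steps in
one direction.

Jefferies, Lamper and Johnson~\cite{jlj} examined crashes in the
grand-canonical minority game~\cite{johnson}. They expressed the strategy
scores through nodal weights on a de Bruijn graph. Neglecting quenched disorder
and the competition among an agent's own strategies, they estimated the length
of a crash from the weights at its onset and the outcomes about to be forgotten
(see also Ref.~\cite{lamper}). That estimate takes the state as given, and does
not say which states the game can reach. Exact Markov-chain
descriptions~\cite{horizon,avoid} and cycle decompositions~\cite{satinover} are
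available, but involve $2^{m+T}$ states for memory $m$ and horizon $T$. To our
knowledge, none of this work determines how long a crash can be.

This paper answers that question for a crowded population. Put $P=2^{m}$, let
$r$ be the confidence level, and define
\[
\bar r=\max(r,1),\qquad K=1+(m+1)P+(2P-1)\bar r .
\]
Our main result is that \emph{for every $m\geq2$, every $r$ and every
$T\geq K$, the longest fixed-node crash which has positive probability has a
duration $\tau_{\max}$ satisfying}
\begin{equation}
\frac{T+1}{2P}-1-K\ \leq\ \tau_{\max}\ \leq\ \frac{T+K}{2P}. \label{main}
\end{equation}
The upper bound holds for all time and for every sequence of coin-tosses. The
lower bound is realized from zero initial scores. We then extend the bound to
large changes of any shape, and calculate how often crashes occur in a solvable
case. Throughout, $O(1)$ denotes a quantity bounded in terms of $m$ and $r$
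alone.

There are $N$ agents, each holding $s\geq2$ strategies. A strategy assigns an
action $a^{\mu}=+1$ (buy) or $-1$ (sell) to each $m$-bit history $\mu$, and we
use the full set of $2^{P}$ strategies. An agent plays its highest-scoring
strategy if that score is at least the integer $r$, and otherwise abstains.
Ties between strategies are broken by independent coin-tosses. The demand
$D[t]$ is the sum of the actions. The outcome is a rise, $x_t=1$, if $D[t]>0$, a
fall, $x_t=0$, if $D[t]<0$, and a fair coin-toss if $D[t]=0$. A strategy earns
$+1$ for opposing the outcome and $-1$ otherwise, and its score is the total
over the last $T$ timesteps. The history $\mu_t$ consists of the last $m$
outcomes. At $t=0$ the scores vanish and the history is uniformly random.

We treat two populations. In the \emph{uniform} one, every ordered $s$-tuple of
strategies is held by the same number of agents. In the \emph{random} one,
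strategies are drawn independently and uniformly, and $N$ exceeds the threshold
in Eq.~(\ref{size}) below, which does not depend on $T$.

The histories are the nodes of the de Bruijn graph, and step $t$ traverses the
edge with $(m+1)$-bit label $e_t=\mu_tx_t$. Two edges enter each node and two
leave it; we call the latter \emph{siblings}. The only loops are at the all-zero
node $0$ and the all-one node $P-1$. A \emph{fixed-node crash} of duration
$\tau$ consists of $\tau$ consecutive traversals of the loop at $0$, each with
$D<0$. Let $n_t(e)$ count the uses of $e$ in steps $\max(0,t-T),\ldots,t-1$. As
in Ref.~\cite{jlj}, the score of strategy $a$ is $\sum_\mu c_\mu a^{\mu}$, with
nodal weights
\[
c_\mu[t]=n_t(\mu0)-n_t(\mu1).
\]
The highest possible score is therefore $\|c\|=\sum_\mu|c_\mu|$. Call step $t$
\emph{forced} if $\|c[t]\|\geq r$ and $c_{\mu_t}[t]\neq0$, and \emph{open}
otherwise. The game obeys the following rule:
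\begin{equation}
\parbox{0.82\textwidth}{\emph{At a forced step $D$ is non-zero and has the sign
of $c_{\mu_t}$, so the less-used sibling is taken. At an open step both
siblings have positive probability.}} \label{rule}
\end{equation}
For $s=2$, with no threshold and no forgetting, this is the strict period-two
dynamics proved for the full-strategy game by Acosta \emph{et
al.}~\cite{acosta}.

To prove the rule in general, note first that nobody trades if $\|c\|<r$, so the
outcome is then a coin-toss. Suppose that $\|c\|\geq r$ and, by symmetry, that
$c_\mu\geq0$ at the current node $\mu$. Write the scores of an agent's
strategies as $y_i+c_\mu a_i$, where $a_i$ is the action of its $i$th strategy
at $\mu$. Pair each $s$-tuple with the one obtained by reversing every $a_i$ and
changing nothing else. Both members have the same $y_i$. Let $j$ be the first
index maximizing $y_i$, and let $G$ be the set of tuples for which
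\[
y_1=y_2=\max_i y_i\geq r-c_\mu,\qquad a_1\neq a_2 .
\]
If $y_j+c_\mu<r$, neither member trades. Otherwise, for $c_\mu>0$, the member
with $a_j=+1$ must buy, since its $j$th strategy beats every selling strategy.
Hence the two actions have a non-negative sum whatever the coin-tosses, and on
$G$ both members must buy. The \emph{least} possible action, averaged over
tuples, is thus at least $\Pr(G)$. For $c_\mu=0$ the same pairing shows that the
\emph{greatest} possible action averages at least $\Pr(G)$, and likewise with
buying and selling exchanged.

Now $\Pr(G)\geq2\cdot4^{-P}$, as one sees by giving $y_1$ and $y_2$ their
maximal value $\|c\|-c_\mu$. This proves~(\ref{rule}) for the uniform
population. There the pairing also makes $D$ symmetric when $c_\mu=0$, so open
steps are fair coin-tosses. For $r\leq0$ there is a second bound,
$\Pr(G)\geq2^{-s}/(\|c\|+1)$. Indeed the $y_i$ are independent, symmetric and
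take at most $\|c\|+1$ values, so $y_1=y_2\geq0$ has probability at least
$1/[2(\|c\|+1)]$, and each remaining $y_i$ is non-positive with probability at
least $1/2$.

For the random population take $\delta=2\cdot4^{-P}$, or
$\delta=2^{-s}/(K+1)$ if $r\leq0$. By Hoeffding's inequality~\cite{hoeffding},
the mean of $N$ independent variables in $[-1,1]$ falls $\delta/2$ below its
expectation with probability at most $e^{-N\delta^2/8}$. Apply this to the
extreme actions above, for both directions, all nodes and all integer vectors
with $r\leq\|c\|\leq K$. If
\begin{equation}
N\geq8\delta^{-2}\ln\left[2P(2K+1)^{P}/\varepsilon\right], \label{size}
\end{equation}
then all but a fraction $\varepsilon$ of strategy allocations obey~(\ref{rule})
whenever $\|c\|\leq K$, with $|D|\geq\delta N/2$ at forced steps. From now on we
fix such an allocation, or the uniform one.

How long can a crash last? Let $M_t$ be the greatest number of times that a
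single edge occurs in steps $\max(0,t-T),\ldots,t$. This window is one step
longer than the one used for scoring. We show that at all times
\begin{equation}
M_t\leq M\equiv\frac{T+K}{2P},\qquad \|c[t]\|\leq K. \label{cap}
\end{equation}
The proof is by induction on $t$, so it invokes~(\ref{rule}) only at states
already known to satisfy $\|c\|\leq K$.

The central observation is that \emph{if $t>T$ and $e_t$ has been used no more
often than its sibling, then}
\begin{equation}
M_t\leq M_{t-1}. \label{mono}
\end{equation}
The edges $e_{t-T-1},\ldots,e_{t-1}$ arrive at the nodes
$\mu_{t-T},\ldots,\mu_t$. Only two edges enter $\mu=\mu_t$, so $\mu$ occurs at
most $2M_{t-1}$ times in this list. Its last occurrence is the present one, and
the others are exactly the departures counted by $n_t$. Hence
\[
n_t(\mu0)+n_t(\mu1)\leq2M_{t-1}-1 .
\]
It follows that $n_t(e_t)\leq M_{t-1}-1$. No other count rises at this step,
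which proves~(\ref{mono}). Counting arrivals against departures is a standard
device for Eulerian walkers~\cite{priezzhev} and antipersistent
sequences~\cite{metzler}, and least-used-edge walks without forgetting were
studied in Ref.~\cite{cooper}. What we need here is that the count still works,
with no error term, in a sliding window.

It remains to deal with the initial period and with steps at which
$\|c\|<r$. Consider any walk of length at most $T+1$ whose nodal weights,
computed over the whole walk, satisfy
\begin{equation}
\sum_\mu\max(|c_\mu|-1,0)\leq\bar r-1. \label{calm}
\end{equation}
We claim that it uses no edge more than $M$ times. Let $A(u)$ count its steps
whose label ends in the word $u$, and suppose that $u$ has length $j\leq m$. Then
$A(u)$ counts arrivals at the $2^{m-j}$ nodes ending in $u$, while
$A(u0)+A(u1)$ counts departures from them, so these numbers differ by at most
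one. Also $A(u0)-A(u1)$ is the sum of the weights of those nodes, and has
modulus at most $2^{m-j}+\bar r-1$. For either bit $x$, therefore,
\[
A(ux)\leq\tfrac12\left[A(u)+2^{m-j}+\bar r\right].
\]
Iterating along the prefixes of an edge $e$, starting with the empty word, gives
\[
A(e)\leq\frac{T+1}{2P}+\frac{m+1}{2}+\left(1-\frac1{2P}\right)\bar r=M .
\]

If $\|c[t]\|<r$, the window of $M_t$ has $\|c\|\leq r$ and so
satisfies~(\ref{calm}). Any other step either reduces $|c_{\mu_t}|$ or raises it
from $0$ to $1$. Thus~(\ref{calm}) holds throughout $t\leq T$, before anything
is forgotten. At each later step either~(\ref{calm}) or~(\ref{mono}) applies,
and hence $M_t\leq M$. For $t\geq T$ the non-negative numbers $M-n_t(e)$ add up
to
\begin{equation}
\sum_e\left[M-n_t(e)\right]=2PM-T=K. \label{budget}
\end{equation}
Each $|c_\mu|$ is at most the sum of the two terms belonging to $\mu$, so
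$\|c[t]\|\leq K$. For $t<T$ the same bound follows from~(\ref{calm}). This
completes the proof of~(\ref{cap}). Since $M<T+1$, no run on the loop can exceed
$M$ steps, which is the upper bound in Eq.~(\ref{main}).

Can the game actually reach this ceiling? By~(\ref{rule}), a trajectory has
positive probability if every step takes an edge used no more often than its
sibling. Call such a step \emph{admissible}. We construct admissible
trajectories $W_0W_1W_2\cdots$, where the $W_k$ are closed walks from the
initial node with a common length $T+\ell+1$ and common edge counts $q(e)$.
Write $[W]_i$ for the edge counts of the first $i$ steps of $W$. After $i$ steps
of $W_k$, for $k\geq1$, the \emph{deficit} $\rho=q-n_t$ is
\begin{equation}
\rho=[W_{k-1}W_k]_{i+\ell+1}-[W_k]_i . \label{deficit}
\end{equation}

Suppose first that $T+1=2P\lambda-\ell$, with $\lambda$ an integer and
$1\leq\ell\leq2P-1$. Take an Eulerian circuit $E=CB$, where $C$ and $B$ are
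closed walks from the initial node. We assume either that $C$ is the loop at
$0$, or that $C$ has length $\ell$; the second case is needed later. Set
\begin{equation}
W_k=(CB)^{\lambda-k}B^{k}C^{k},\qquad 0\leq k\leq\lambda-1. \label{gather}
\end{equation}
Thus $W_k$ arises from $W_{k-1}$ by postponing one copy of $C$ until after
$B^k$. Here $q\equiv\lambda$, so a step is admissible if its edge has a deficit
at least that of its sibling. The walk $W_0=E^\lambda$ is admissible, since its
next edge always has the smallest count in the window. For $k\geq1$,
Eq.~(\ref{deficit}) gives three cases.

(i) During $(CB)^{\lambda-k}$, the deficit consists of $\ell+1\leq2P$
consecutive edges of $EE$, beginning with the current edge. These are distinct,
so the step is admissible.

(ii) During $B^k$, it consists of the postponed $C$ together with
$\ell+1-|C|$ consecutive edges of $B^kC^kB$, beginning with the current edge. If
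$|C|=\ell$, no edge is repeated. If $C$ is the loop, no edge of $B$ is repeated,
because $\ell\leq|B|$. This settles every node except $0$. At node $0$ a copy of
$B$ is just beginning and contains all $\ell$ edges, so both siblings have
deficit one.

(iii) During $C^k$, it consists of $\ell+1$ consecutive edges of $C^{k+1}B$,
beginning with the current edge. That edge occurs at least as often as any other
edge of $C$, and each edge of $B$ occurs at most once.

The whole trajectory is therefore admissible. When $C$ is the loop, it ends with
a run of $\lambda-1\geq(T+1)/2P-1$ loops.

The remaining horizons have $T+1=2P\lambda$. At these the game can freeze into a
balanced cycle~\cite{horizon}, and we must keep it slightly unbalanced. Let $Z$
be the two-edge cycle joining the two alternating histories, and start at one of
them. Since $m\geq2$, $Z$ avoids nodes $0$ and $P-1$. Let $E$ be an Eulerian
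circuit from the initial node, let $E'$ be $E$ without the loop at $P-1$, and
take $W_0=E^{\lambda-1}E'Z$. This has length $T+2$, so $\ell=1$. Its counts $q$
differ by at most one between siblings. They are equal at node $0$, while at
node $P-1$ the loop has the smaller count. The first $T+1$ steps involve no
forgetting, and are admissible by inspection. Obtain $W_k$ from $W_{k-1}$ by
postponing one loop at $0$ until the last visit to $0$ in that walk.

At every step from the last one of $W_0$ onwards, the deficit consists of the
current edge $e$ and one further edge $f$. By Eq.~(\ref{deficit}), $f$ either
leaves the node which $e$ enters, or is the postponed loop. Let $e'$ be the
sibling of $e$. If $f\neq e'$, the step is admissible because
$q(e)-1\leq q(e')$. If $f=e'$, then $e$ is a loop or leaves node $0$, so
$q(e)\leq q(e')$ and the step is again admissible. The walk $W_{\lambda-1}$
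contains a run of $\lambda$ loops.

A run might consist of coin-tosses in an inactive market, so we must still turn
it into a crash. Suppose that the edges forgotten during a time interval $I$ all
lie on a simple cycle $\Gamma$. At every open step of $I$, choose an edge
outside $\Gamma$. This is possible because $\Gamma$ never contains both
siblings. By Eq.~(\ref{budget}) the quantity
\begin{equation}
d_t=\sum_{e\notin\Gamma}\left[M-n_t(e)\right] \label{off}
\end{equation}
lies between $0$ and $K$. It cannot rise during $I$, and it falls by one at each
step outside $\Gamma$. Hence \emph{all but at most $K$ steps of $I$ are forced
steps on $\Gamma$}. Apply this to the loop at $0$, with $I$ the interval in which
the constructed run is forgotten. Once a forced loop is taken, the edge added
equals the edge forgotten and the state does not change. All the remaining steps
of $I$ are then forced loops. This gives a crash of duration at least
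$(T+1)/2P-1-K$, with $D\leq-\delta N/2$ throughout, and completes the proof of
Eq.~(\ref{main}).

We turn next to the taxonomy of large changes, which includes the cyclic-node
crashes of Ref.~\cite{jlj}. Define the \emph{depth} $\Delta$ of a time interval
as its number of falls minus its number of rises. Let $\Phi$ be the
piecewise-linear function on $[0,1]$ whose corners are $(0,0)$ and
\[
(\alpha_w,\beta_w)=\frac1{2P}\left(\sum_{j=0}^{w}\binom{m+1}{j},\
\binom{m}{w}\right),\qquad w=0,\ldots,m+1 .
\]
Then \emph{every interval of $\tau\leq T+1$ steps satisfies}
\begin{equation}
|\Delta|\leq(T+K)\,\Phi\!\left(\frac{\tau}{T+K}\right)+m . \label{env}
\end{equation}
To see this, give an edge whose label contains $w$ ones the value
$\theta=1-2w/(m+1)$. The $m+1$ positions of the label read the outcome sequence
with delays $j=0,\ldots,m$, and a delay $j$ alters the depth by at most $2j$.
Hence $\Delta$ is within $m$ of the sum of $\theta$ over the interval.
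By~(\ref{cap}) each edge is used at most $M$ times, so this sum is greatest when
edges are filled to that limit in order of increasing $w$. The identity
\[
\sum_{j=0}^{w}\binom{m+1}{j}\left(1-\frac{2j}{m+1}\right)=\binom{m}{w}
\]
now gives Eq.~(\ref{env}) for falls, and rises are symmetric. Ordering by the
number of ones is also how Gabric and Sawada construct de Bruijn sequences of
large discrepancy, and the same binomial coefficient appears
there~\cite{gabric}.

The corners of this envelope are reached for every $r$ along arithmetic
progressions of $T$. For $0\leq w\leq m$, the edges with at most $w$ ones form a
union of cycles, namely the rotation classes of their labels. They are
connected, since appending a zero never increases the number of ones. The same
holds for the complementary edges on appending ones. The two sets meet at any
node with $w$ ones, so their Eulerian circuits can serve as $C$ and $B$ in
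Eq.~(\ref{gather}) whenever $T+1\equiv-|C|\pmod{2P}$. The block $C^{\lambda-1}$
has duration $\alpha_wT+O(1)$ and depth $\beta_wT+O(1)$. For $r\leq1$ all its
steps are forced, because in case (iii) the current edge has deficit two and
every other edge at most one.

For $r>6P$ we can say more: \emph{for every $T\geq K$ there is, with positive
probability, a single episode whose first $\tau$ steps have depth
$T\Phi(\tau/T)+O(1)$ for all $\tau\leq T$, with all but $O(1)$ of its steps
forced.} The rotation classes partition the edges into simple cycles, since two
rotations that agree in their first $m$ bits also agree in the last. Put
$\lambda=\lfloor T/2P\rfloor$. For $0\leq k\leq\lambda-m-2$, form $W_k$ from
$E^{\lambda-k}$ by inserting $k$ turns of every such cycle at fixed positions,
placing the cycles with $w$ ones in the $(w+1)$th copy of $E$. Each $W_k$ uses
every edge $\lambda$ times, and arises from $W_{k-1}$ by inserting $2P$ edges and
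deleting the last $2P$. The counts $[W_k]_i$ and $[W_{k-1}]_i$ thus differ by at
most $4P$ in total. The scoring window contains fewer than $2P$ steps beyond the
last $2P\lambda$, so $\|c\|\leq6P<r$ and every step of $W_0W_1\cdots$ is open.
Apart from $O(1)$ steps, the last walk runs through each cycle $T/2P+O(1)$ times
in order of increasing $w$. As it is forgotten, apply the argument following
Eq.~(\ref{off}) to each cycle in turn. This produces the stated episode.

The greatest depth allowed within one horizon is thus
$T\binom{m}{\lfloor m/2\rfloor}/2^{m+1}+O(1)$. For $m=3$ the first corner is the
fixed-node crash, of duration and depth $T/16+O(1)$. The second is the cycle
$\mu=0,0,1,2,4,0$, which Ref.~\cite{jlj} offered as an example of a cyclic-node
crash. It can continue for $5T/16+O(1)$ steps and reach a depth of $3T/16+O(1)$,
which no other shape exceeds at leading order.

How do such long crashes arise, and how often do they return? The estimate
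$\tau_c=-c_0$ of Ref.~\cite{jlj}, for a node not recently visited, never exceeds
$K$. A much longer crash must therefore be sustained by forgetting. Indeed,
while the game stays on $\Gamma$, the quantity $d_t$ rises by one whenever an
edge outside $\Gamma$ is forgotten. So for $t\geq T$ a crash repeats the events
of $T$ steps earlier with at most $K$ exceptions.

The frequency can be found exactly when $T+2=2P\lambda$, the population is
uniform and $r\leq1$. Every step is then admissible, so $M_t$ never increases
after time $T$. Suppose that it has reached its least possible value $\lambda$.
This has positive probability, for example through the start $E^\lambda$. Put
$Y_n=\binom{n+\lambda-1}{\lambda-1}$, with $Y_n=0$ for $n<0$. Then \emph{the
long-run fraction of entries into node $0$ that are followed by at least $k$
loops is almost surely}
\begin{equation}
p_k=\frac{(3\lambda-1)Y_{\lambda-k}+(2\lambda-1)Y_{\lambda-k-1}}
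{(4\lambda-1)Y_\lambda}. \label{law}
\end{equation}

To prove this, observe that the $T+1$ edges preceding step $t$ lack exactly one
edge $f$ from $\lambda$ copies of the whole graph. Balancing arrivals and
departures shows that either $f$ leads from $\mu_t$ to $\mu_{t-T-1}$, or $f$ is a
loop and these two nodes coincide. The deficit $\lambda-n_t$ consists of $f$ and
$e_{t-T-1}$. The game takes one of them, and the other becomes the new $f$. If
$f$ is not a loop, it must be taken. If it is a loop, $e_{t-T-1}$ must be taken
unless it is the sibling of $f$, in which case there is a fair coin-toss.

Edges other than loops therefore recur in a fixed cyclic order, with $\lambda$
visits to node $0$ and $\lambda$ visits to node $P-1$ in each period. Between
these visits, the state is specified by the number of loops made on the latest
passage through each visit, and by which loop, if any, is being held back as
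$f$. The loops of each kind total $\lambda$, counting any that is held. Consider
a visit which last had $z$ loops. If the loop of the other node is held, nothing
changes. Otherwise let $u=z+1$ if this node's loop is held, and $u=z$ if none
is. For $u=0$ nothing changes. For $u\geq1$ the game makes $u$ loops and holds
none, or makes $u-1$ and holds one, with equal probability.

Each of these updates has a symmetric transition matrix, and so preserves the
uniform distribution on states. Each can leave the state unchanged, and together
they can carry a loop from any visit to any other of the same kind. The chain
observed once per period is thus irreducible, and the ergodic theorem for finite
Markov chains applies. Since $Y_n$ counts the ways of placing $n$ loops among
$\lambda$ visits, there are $Y_\lambda^2+2Y_\lambda Y_{\lambda-1}$ states. Those
with at least $k$ loops at a given visit to $0$ number
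$Y_{\lambda-k}(Y_\lambda+Y_{\lambda-1})+Y_{\lambda-k-1}Y_\lambda$. Using
$Y_{\lambda-1}/Y_\lambda=\lambda/(2\lambda-1)$ gives Eq.~(\ref{law}).

For fixed $k$, $p_k\to2^{-k}$ as $T\to\infty$, which is the value for
independent coin-tosses. The distribution ends abruptly, however, with
$p_\lambda>0$ and $p_{\lambda+1}=0$. In this regime runs of $(T+2)/2P$ loops
recur infinitely often, and longer ones never occur.

For a manager of such a system, these results identify what to measure. The
nodal weights are bounded, so they cannot by themselves reveal how long a crash
may last. The largest edge count $M_t$ can be read from the public record, and
for $r\leq1$ its value at any time $t\geq T$ bounds every future fixed-node
crash. Several questions remain open. Equation~(\ref{size}) does not cover the
populations of about a hundred agents simulated in Refs.~\cite{lamper,avoid},
and we have not treated the reduced space of $2P$ strategies over which the
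demand in Ref.~\cite{jlj} is summed. Our upper bounds hold if $r$ grows in
proportion to $T$, but are not shown to be sharp there. Finally, we have not
determined whether the whole envelope is reached for $r\leq6P$, or the frequency
of crashes at general horizons.

\end{document}
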